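\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{CMT}{Corollary to Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\title{The Optimal Volume Growth for Open Manifolds with Radial Curvature Bounded Below to be Diffeomorphic to Euclidean Spaces\footnote{Mathematics Subject Classification. Primary 53C21; Secondary 53C20, 53C22. Keywords: volume growth, radial curvature, turn angle, cut locus.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
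\maketitle

\begin{abstract}
For every non-compact model surface of revolution and every $n\ge4$, we determine the smallest model volume growth which forces an open $n$-manifold, whose radial curvature is bounded below by that of the model, to be diffeomorphic to $\R^n$. The constant is given by the infimum of the turn angles of the model. Its sufficiency holds in all dimensions and sharpens a theorem of Kondo and Tanaka. Its optimality is shown by examples with arbitrarily large second Betti number. In particular, the constant $1/2$ for non-negative radial curvature is optimal, and the Cheeger--Colding diffeomorphism theorem fails for non-negative radial Ricci curvature.
\end{abstract}

\section{Introduction}

Let $M$ be an open (that is, complete, connected and non-compact) Riemannian $n$-manifold, and let $p\in M$. Following Grove and Shiohama \cite{GS}, a point $x\ne p$ is called {\em critical} if each direction at $x$ is within angle $\pi/2$ of some minimal geodesic from $x$ to $p$. When there is no critical point, $M$ is diffeomorphic to $\R^n$. A lower curvature bound keeps the directions of critical points away from those of rays, whereas large volume growth makes rays abundant. How large must the volume growth be?

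For non-negative sectional curvature, any positive Euclidean volume growth is enough to make $M$ diffeomorphic to $\R^n$ (Marenich and Toponogov \cite{MT}). For non-negative Ricci curvature, the work of Otsu \cite{O} was followed by

\begin{theorem}[{\cite[Theorem A.1.11]{CC}}]\label{CC}
There is $\ve(n)>0$ such that an open $n$-manifold of non-negative Ricci curvature is diffeomorphic to $\R^n$, if its balls have at least $1-\ve(n)$ times the Euclidean volume.
\end{theorem}

We are concerned with curvature bounds imposed only in radial directions. A {\em model} is a continuous function $K$ on $[0,\infty)$ for which the solution of
\[
m''+Km=0,\qquad m(0)=0,\quad m'(0)=1
\]
is positive on $(0,\infty)$. We call $m$ its warping function, and we call the model {\em smooth} if $m$ extends to a smooth odd function. The {\em radial sectional curvature} of $(M,p)$ is at least $K$ if, for each minimal geodesic $\gamma$ from $p$, every plane containing $\gamma'(t)$ has curvature at least $K(t)$. The {\em radial Ricci curvature} is at least a model $G$ if $\mathrm{Ric}(\gamma'(t),\gamma'(t))\ge(n-1)G(t)$ for all such $\gamma$. In that case, with $f$ the warping function of $G$, the {\em model volume growth} is
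\[
\alpha_G(M):=\lim_{t\to\infty}\frac{\vol B_t(p)}{\vol\Sph^{n-1}\int_0^tf^{n-1}}\in[0,1].
\]
Let $F(r):=\int_0^r\sin^{n-2}t\,dt\big/\int_0^\pi\sin^{n-2}t\,dt$ be the relative volume of an $r$-ball in $\Sph^{n-1}$. Extending a result of do Carmo and Xia \cite{CX} on the flat model, Kondo and Tanaka proved

\begin{theorem}[{\cite[Main Theorem]{KT}}]\label{KT}
Let $(M,p)$ have radial sectional curvature at least $K$ and radial Ricci curvature at least $G$, and put $K^*:=\min\{0,G,K\}$. If $\int_0^\infty f^{n-1}=\infty$ and
\[
\alpha_G(M)\ge1-F\Big(\frac\pi2\exp\int_0^\infty tK^*(t)\,dt\Big),
\]
then $M$ is diffeomorphic to $\R^n$.
\end{theorem}

This bound is still the one used in the recent article \cite{HK}. We know of no improvement of it, and of no result on its optimality, even for the flat model.

\bigskip

This article finds the optimal constant for every model. For $r>0$ put
\[
\Theta(r):=\int_r^\infty\frac{m(r)\,dt}{m(t)\sqrt{m(t)^2-m(r)^2}}\in(0,\infty]
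\]
if $m\ge m(r)$ on $[r,\infty)$, and $\Theta(r):=\infty$ otherwise. This is the {\em turn angle} (cf.\ \cite{BCI}) of a geodesic of $dt^2+m(t)^2d\theta^2$ which starts tangentially to the parallel $t=r$. We set
\[
\delta(K):=\inf_{r>0}\Theta(r).
\]
We will see that either $\delta(K)\le\pi/2$ or $\delta(K)=\infty$.

\begin{MT}
Let $K$ be a model with warping function $m$, and let $(M,p)$ be an open $n$-manifold, $n\ge2$, with radial sectional curvature at least $K$.
\begin{enumerate}[{\rm({A--}1)}]
\item If $\delta(K)=\infty$, then $M$ has no critical point, and so is diffeomorphic to $\R^n$.
\item If $\delta(K)<\infty$, the same conclusion holds whenever
\[
\alpha_G(M)\ge1-F(\delta(K)).
\]
Here $G$ is any model bounding the radial Ricci curvature from below and satisfying one of the following conditions:
\[
\text{\rm(B--1) }G=K;\qquad
\text{\rm(B--2) }G\ge K\text{ and }\lim_{t\to\infty}m(t)=\infty;\qquad
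\text{\rm(B--3) }\int_0^\infty f^{n-1}=\infty.
\]
\item For $n\ge4$ this constant is optimal for every smooth model with $\delta(K)<\infty$. Namely, for any $\ve>0$ and $N\ge1$, there is an open $n$-manifold $(M',p')$ with radial sectional curvature at least $K$ such that
\[
\alpha_K(M')>1-F(\delta(K))-\ve,\qquad b_2(M')\ge N.
\]
\end{enumerate}
\end{MT}

Let us compare this with Theorem \ref{KT}. Using $m$ as the variable of integration, we see that $m'\le L$ implies $\delta(K)\ge\pi/(2L)$.
\begin{enumerate}[(1)]
\item If $K\le0$, then also $\Theta(r)\le\pi/(2m'(r))$, and $(\log m')'=-Km/m'\le-tK$. Hence
\[
\delta(K)=\frac{\pi}{2m'(\infty)}\ge\frac\pi2\exp\int_0^\infty tK(t)\,dt,
\]
with strict inequality whenever the integral is finite and non-zero. The model $K^*$ satisfies (B--2). Thus (A--2) gives Theorem \ref{KT} with a better constant and without the hypothesis $\int_0^\infty f^{n-1}=\infty$.
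\item The positive part of $K$ is no longer discarded. For $m(t)=(2t+\sin t)/3$ and $G=K$, Theorem \ref{KT} requires $\alpha_K(M)=1$, while our constant is $1/2$.
\end{enumerate}
The case $\liminf_{t\to\infty}m(t)=0$ of (A--1) goes back to Shiohama and Tanaka \cite[Theorem 1.2]{ST}. For the flat model, (A--3) gives

\begin{CMT}
For $n\ge4$ there are open $n$-manifolds of non-negative radial sectional curvature whose Euclidean volume growth is arbitrarily close to $1/2$ and whose second Betti number is arbitrarily large.
\end{CMT}

So neither the Marenich--Toponogov theorem nor Gromov's bound on Betti numbers \cite{G} extends to radial curvature. The next theorem shows that Theorem \ref{CC} does not extend either (let $I\to\infty$). It also shows that, for $n\ge4$, no improvement of Theorem \ref{KT} can depend on $\int tK^*$ alone.

\begin{theorem}\label{Ric}
Let $n\ge4$, $I>0$, $\ve>0$ and $N\ge1$. There are a model $K\le0$ with $\int_0^\infty tK\,dt=-I$ and an open $n$-manifold $(M,p)$ with non-negative radial Ricci curvature and radial sectional curvature at least $K$, such that
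\[
\alpha_0(M)>1-F\Big(\frac\pi2e^{-I}\Big)-\ve,\qquad b_2(M)\ge N.
\]
\end{theorem}

Assertion (A--3) is false for $n=2$. For $n=3$ we show that the constant is optimal for the absence of critical points, but we do not know whether it is optimal for the diffeomorphism type (Remark \ref{low}).

The scheme of the proof of (A--2), which plays an angle estimate against the measure of the set of rays, is that of \cite{O,KT}. Our angle estimate uses an infinitesimal form of the monotonicity of comparison angles (cf.\ \cite{Ma,IMS}), and needs no assumption on the cut loci of the model. The examples are built from the cut locus outwards, an idea which originates with Weinstein \cite{W}.

Geodesics have unit speed throughout.

\section{Turn Angles and Critical Points}

In this section we show that the direction of a critical point makes an angle at least $\delta:=\delta(K)$ with every ray. We fix an open manifold $(M,p)$ with radial sectional curvature at least $K$, and write $\rho:=d(p,\cdot)$. For $c\ge0$ put $q_c:=\sqrt{\max\{0,1-c^2/m^2\}}$ and
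\begin{gather*}
P(t,c):=\int_t^\infty(1-q_c),\qquad E(t,c):=\int_t^\infty\Big(\frac1{q_c}-1\Big),\\
\mu(t):=\inf_{[t,\infty)}m,\qquad w(t):=\int_t^\infty m^{-2}.
\end{gather*}
Note that $P(t,c)\le c^2w(t)$. If $a=m(r)=\mu(r)>0$, then
\begin{equation}\label{EP}
a\,\Theta(r)=E(r,a)+P(r,a)\le2E(r,a).
\end{equation}
If $\delta<\infty$, then $\mu>0$ and $w<\infty$ on $(0,\infty)$.

\begin{lemma}\label{model}
Assume $\delta<\infty$. Let $t_1\ge0$ satisfy $a:=m(t_1)=\mu(t_1)$. Then
\[
c\,\delta\le t-t_1+E(t_1,a)+P(t,c)
\]
for all $t\ge t_1$ and all real $c$ with $0<c\le\liminf_{s\to\infty}m(s)$.
\end{lemma}

\begin{proof}
Since $P(t_1,c)\le t-t_1+P(t,c)$, we may assume $t=t_1$. We may also assume $E(t_1,a)<\infty$. If $c\le a$, then $ac/m^2+q_aq_c\le1$ on $[t_1,\infty)$ by the Cauchy--Schwarz inequality. Hence
\[
c\,\Theta(t_1)=\int_{t_1}^\infty\frac{ac}{m^2q_a}\le\int_{t_1}^\infty\Big(\frac1{q_a}-q_c\Big)=E(t_1,a)+P(t_1,c).
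\]
Let $c>a$. For $b\in(a,c)$, let $t_b>t_1$ be the largest solution of $m=b$. Since $\partial_bq_b=-b/(m^2q_b)$ for $b<m$, Fubini's theorem gives
\[
(c-a)\delta\le\int_a^c\Theta(t_b)\,db\le\int_{t_1}^\infty(q_a-q_c)=P(t_1,c)-P(t_1,a).
\]
Now add $a\delta\le E(t_1,a)+P(t_1,a)$, which follows from \eqref{EP} and is trivial for $a=0$.
\end{proof}

When $\delta<\infty$, dominated convergence gives, for $0<\theta\le\pi/2$,
\begin{equation}\label{limit}
\lim_{t\to0}\frac{P(t,t\sin\theta)}t=\int_1^\infty\Big(1-\sqrt{1-y^{-2}\sin^2\theta}\Big)dy=\theta\sin\theta+\cos\theta-1.
\end{equation}
Taking $t_1=0$ and $c=t\to0$ in Lemma \ref{model}, we find $\delta\le\pi/2$.

The next lemma is a one-sided Clairaut relation in $M$.

\begin{lemma}\label{clairaut}
Let $\sigma:[0,\infty)\to M$ be a geodesic such that $r:=\rho\circ\sigma$ satisfies $r\ge r(0)=:t_0>0$ and $r\to\infty$. Put $c_0:=m(t_0)\sqrt{1-r'_+(0)^2}$. Then
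\[
c_0\le\mu(t_0),\qquad\lim_{s\to\infty}\big(s-r(s)+t_0\big)\ge E(t_0,c_0).
\]
\end{lemma}

\begin{proof}
The function $r$ is locally semiconcave. So its right derivative $r'_+$ is right continuous, and the singular part of $r''$ is non-positive. The second variation formula along minimal geodesics from $p$ gives $r''\le(m'/m)(r)(1-r'^2)$ almost everywhere. Therefore $c(s):=m(r(s))\sqrt{1-r'_+(s)^2}$ is non-decreasing on each interval where $r'_+>0$.

Suppose that $r'_+(s_1)>0$, and let $s_2$ be the infimum of those $s\ge0$ for which $r'_+>0$ on $[s,s_1]$. Then $c(s_1)\ge c(s_2)$. Since $r'_+$ only jumps downwards, either $s_2=0$ or $r'_+(s_2)=0$. Thus
\begin{equation}\label{alt}
c(s_1)\ge c_0,\quad\text{or}\quad c(s_1)\ge m(t)\ \text{ for some }t\in[t_0,r(s_1)).
\end{equation}

Assume that $\mu(t_0)<c_0$. Consider the set of $t_*>t_0$ such that $m(t_*)<c_0$ and $m>m(t_*)$ on $[t_0,t_*)$. Its image under $m$ contains an interval, so it has positive measure. The Lipschitz function $r$ maps the set where $r'$ vanishes or does not exist to a null set. Hence we can choose such a $t_*$ with $r'(s_1)>0$ at the first time $s_1$ when $r=t_*$. Then $c(s_1)\le m(t_*)$ contradicts \eqref{alt}.

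So $\mu(t_0)\ge c_0$, and \eqref{alt} now gives $r'\le q_{c_0}(r)$ almost everywhere. Integrating, we get $s\ge\int_{t_0}^{r(s)}dt/q_{c_0}$, which proves the second assertion.
\end{proof}

\begin{proposition}\label{angle}
If $x$ is a critical point, then $\delta<\infty$. Moreover, every minimal geodesic $\gamma$ from $p$ to $x$ makes an angle at least $\delta$ with every ray $\gamma_\infty$ from $p$.
\end{proposition}

\begin{proof}
Let $b(y):=\lim_{s\to\infty}(s-d(y,\gamma_\infty(s)))$ be the Busemann function, and put $e(t):=t-b(\gamma(t))$. Given $t\in(0,\rho(x)]$, take a ray $\sigma$ from $\gamma(t)$ asymptotic to $\gamma_\infty$, so that $b(\sigma(s))=b(\gamma(t))+s$. Put $r:=\rho\circ\sigma$. Since $b\le\rho$,
\begin{equation}\label{excess}
e(t)\ge s-r(s)+t\ge0\qquad(s\ge0).
\end{equation}
We have $e(t)>0$, for otherwise $\gamma$ would extend to a ray, and $x$ would not be critical. Let $t_1:=\min r$. There are two cases.

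\smallskip
{\em Case I: the minimum is attained at some $s_1>0$, or at $s_1=0$ with $r'_+(0)=0$.} If $t_1>0$, then $r'_+(s_1)=0$ by semiconcavity. Lemma \ref{clairaut} for $\sigma|_{[s_1,\infty)}$ and \eqref{excess} give
\begin{equation}\label{caseI}
m(t_1)=\mu(t_1),\qquad e(t)\ge t-t_1+E(t_1,m(t_1)).
\end{equation}
If $t_1=0$, then \eqref{caseI} follows directly from \eqref{excess}.

\smallskip
{\em Case II: $t_1=t$ and $r'_+(0)>0$.} Lemma \ref{clairaut} gives $c_0\le\mu(t)$ with $r'_+(0)=q_{c_0}(t)$ and $e(t)\ge E(t,c_0)$.

\smallskip
For $t=\rho(x)$ we have $r'_+(0)\le0$, so Case I occurs. Here $t_1>0$, because a ray from $x$ through $p$ would make the minimal geodesic from $x$ to $p$ unique. By \eqref{caseI} and \eqref{EP}, $\Theta(t_1)<\infty$. Thus $\delta<\infty$.

Now consider the continuous function
\[
\Phi(t):=\min_{0<c\le\mu(t)}\frac{e(t)+P(t,c)}c,\qquad0<t\le\rho(x).
\]
In Case I, Lemma \ref{model} and \eqref{caseI} give $\Phi(t)\ge\delta$. In particular $\Phi(\rho(x))\ge\delta$.

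Suppose that $\Phi(t)<\delta$, so that Case II occurs. For $0<c<c_0$, the $c$-derivative of $(e(t)+P(t,c))/c$ is $(E(t,c)-e(t))/c^2<0$. So the minimum is attained at some $c_1\ge c_0$. The function $b(\sigma(1))-d(\cdot,\sigma(1))$ supports $b$ from below at $\gamma(t)$. Hence the upper right derivative of $e$ satisfies
\[
D^+e(t)\le1-\langle\sigma'(0),\gamma'(t)\rangle\le1-r'_+(0)\le1-q_{c_1}(t)=-\partial_tP(t,c_1).
\]
As $\mu$ is non-decreasing, $c_1$ remains a competitor for larger $t$. Therefore $D^+\Phi(t)\le0$. It follows that, once $\Phi$ is below $\delta$, it stays below $\delta$. Consequently $\Phi\ge\delta$ on all of $(0,\rho(x)]$.

Let $\theta>0$ be the angle between $\gamma$ and $\gamma_\infty$. We may assume $\theta<\pi/2$. The first variation formula gives $e(t)\le t(1-\cos\theta)+o(t)$ as $t\to0$. Taking $c=t\sin\theta$ and using \eqref{limit}, we obtain $\delta\le\limsup_{t\to0}\Phi(t)\le\theta$.
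\end{proof}

\section{Proof of Diffeomorphism Theorem}

Here we prove (A--1) and (A--2), keeping the notation of the previous section.

\begin{lemma}\label{infinite}
If $0<\delta<\infty$, then each of {\rm(B--1)} and {\rm(B--2)} implies {\rm(B--3)}.
\end{lemma}

\begin{proof}
For (B--1) this follows from $\mu>0$. Assume (B--2). Lemma \ref{model} with $t_1=0$ gives $c\delta\le t+c^2w(t)$ for all $c>0$, so $1/w(t)\le4t/\delta^2$. Since $(m^2(f/m)')'=(K-G)fm\le0$, the quotient $f/m$ is a positive concave function of $w\in(0,\infty)$. Hence $f\ge Cmw$ on $[1,\infty)$ for some $C>0$, and
\[
\int_1^tf^{-2}\le C^{-2}\int_1^t(1/w)'\le C't.
\]
Thus $f\ge(2C')^{-1/2}$ on a set of infinite measure.
\end{proof}

\begin{proof}[Proof of {\rm(A--1)} and {\rm(A--2)}]
Assertion (A--1) is contained in Proposition \ref{angle}. For (A--2), let $A_p$ be the closed set of initial vectors of rays from $p$.

If $\delta=0$, then $\alpha_G(M)=1$. Equality then holds in the Bishop--Gromov inequality for all radii, so almost every direction belongs to $A_p$. Hence every direction does, and there is no critical point.

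Let $0<\delta\le\pi/2$. By Lemma \ref{infinite}, (B--3) holds. Under this condition, \cite[Lemma 2.1]{KT} states that $\vol A_p\ge\alpha_G(M)\vol\Sph^{n-1}$. A critical point is joined to $p$ by at least two minimal geodesics. If there were one, Proposition \ref{angle} would show that $A_p$ misses two distinct open balls of radius $\delta$. This gives $\alpha_G(M)<1-F(\delta)$, a contradiction.
\end{proof}

\section{Radial Extensions and Thin Domains}

This section prepares three ingredients of the examples. Each example will be the union of a star-shaped region around $p$ and a thin domain $W$, which carries the topology and ends in an infinite tube. From now on $K$ is a smooth model with $\delta=\delta(K)<\infty$. We denote by $j_\eta$ a smooth convex function on $\R$ with $j_\eta(s)=\max\{s,0\}$ for $|s|\ge\eta$.

Consider a metric $dt^2+g_t$. Write $g_t=m(t)^2k$ and $x:=-w(t)\in(-\infty,0)$, and let a dot denote $\partial_x=m^2\partial_t$. The curvature form of the planes containing $\partial_t$ is $-\frac12g''+\frac14g'g^{-1}g'$, and a direct computation gives
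\[
-\tfrac12g''+\tfrac14g'g^{-1}g'-Kg=m^{-2}\big(-\tfrac12\ddot k+\tfrac14\dot kk^{-1}\dot k\big).
\]
Call a path $k(x)$ of inner products {\em admissible} (resp.\ {\em strictly admissible}) if the right side is non-negative (resp.\ positive) definite. A diagonal path $\mathrm{diag}(Y_i^2)$ with $Y_i>0$ is admissible exactly when all $Y_i$ are concave. In terms of $h:=k^{-1}$, admissibility reads
\begin{equation}\label{convex}
\ddot h\ge\tfrac32\dot hh^{-1}\dot h.
\end{equation}
The right side is convex in $(h,\dot h)$, since $\langle\dot hh^{-1}\dot h\xi,\xi\rangle=\max_\zeta(2\langle\dot h\xi,\zeta\rangle-\langle h\zeta,\zeta\rangle)$. Hence {\em convex combinations of the inverses preserve admissibility}.

\begin{lemma}\label{extend}
Let $\hat k$ be strictly admissible near $x_1$, with negative definite derivative, and let $k_0>\hat k(x_1)$ be an inner product. Then there is a smooth admissible path on $(-\infty,x_1]$ which equals $k_0$ near $-\infty$ and $\hat k$ near $x_1$.
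\end{lemma}

\begin{proof}
Take $x_2<x_1$ close to $x_1$, and write $\hat k(x_2)=\mathrm{diag}(y_i^2)$, $0<y_i<1$, in a $k_0$-orthonormal basis. Choose smooth concave functions $Y_i$ equal to $1$ near $-\infty$, with $Y_i(x_2)=y_i$ and $\ddot Y_i(x_2)<0$. Since the half-line is infinitely long, we can make $|\dot Y_i(x_2)|$ as small as we like.

Put $h_-:=\mathrm{diag}(Y_i^{-2})$ and $h_+:=\hat k^{-1}$. Then $h_+-h_-=(x-x_2)H$ with $H$ smooth and positive definite near $x_2$. The path $h:=h_-+j_\eta(x-x_2)H$ passes from $h_-$ to $h_+$. On $|x-x_2|\le\eta$, with $a:=j_\eta'\in[0,1]$, we have
\[
(h,\dot h,\ddot h)=(1-a)(h_-,\dot h_-,\ddot h_-)+a(h_+,\dot h_+,\ddot h_+)+(0,0,j_\eta''H)+O(\eta).
\]
Both $h_\pm$ satisfy \eqref{convex} strictly at $x_2$. By convexity, $h$ satisfies \eqref{convex} for small $\eta$.
\end{proof}

The next function will prescribe the distance from $p$ along the tube.

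\begin{lemma}\label{profile}
For $\ve>0$ there is a smooth $R:\R\to(0,\infty)$, equal to a constant $r_0$ on $(-\infty,0]$ and tending to $\infty$, such that $0\le R'<1$, $\inf m(R)\sqrt{1-R'^2}>0$, and
\begin{equation}\label{R}
R''<\frac{m'(R)}{m(R)}(1-R'^2),\qquad\int_0^\infty\frac{\sqrt{1-R'^2}}{m(R)}\,ds<\delta+\ve.
\end{equation}
In particular $m'(r_0)>0$.
\end{lemma}

\begin{proof}
Choose $r$ with $\Theta(r)<\delta+\ve$. Finiteness of $\Theta(r)$ forces $m'(r)>0$. For small $a>0$ put $c(t):=m(r)-ae^{-t}$. The largest zero $r_a$ of $m-c$ is simple, and $0<r-r_a=O(a)$. Solve $R''=\frac12(1-c^2/m^2)'(R)$ with $R(0)=r_a$ and $R'(0)=0$. Then $R'^2=(1-c^2/m^2)(R)$, $R''(0)>0$, and $R$ increases to $\infty$ for $s>0$. Moreover
\[
R''=\frac{m'}m(1-R'^2)-\frac{cc'}{m^2},
\]
which gives the first inequality. The integral in \eqref{R} equals
\[
\int_{r_a}^\infty\frac{c\,dt}{m\sqrt{m^2-c^2}}\le\Theta(r)+O(\sqrt a),
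\]
which gives the second.

Finally, replace $R'$ by $j_\eta(R')$ near $s=0$, keeping $R$ unchanged to the right and making it constant to the left. On the transition interval, of length $O(\eta)$, this does not increase $R''$, and it changes $R,R'$ by $O(\eta)$. The constant value $r_0$ is close to $r$, so $m'(r_0)>0$. For small $\eta$, a translation of $s$ finishes the proof.
\end{proof}

Below, $\II$ denotes the second fundamental form of a boundary, with the sign that makes it positive for a Euclidean ball.

\begin{lemma}\label{block}
Let $n\ge4$ and $N\ge1$, or $n\ge3$ and $N=0$. Given $\ell,\kappa,\Lambda>0$, there are $s_0>0$ and $\lambda>\Lambda$ such that, for all small $\eta>0$, some Riemannian $n$-manifold contains a connected closed domain $W$ with smooth boundary $B$ and the following properties.
\begin{enumerate}[{\rm(1)}]
\item $W$ consists of a compact part and, attached to it along $s=-s_0$, the tube $\{(s,\xi)\in\R\times\R^{n-1}\mid s\ge-s_0,\ |\xi|\le\eta\}$. Near the tube the metric is $e^{-2\lambda|\xi|^2}(ds^2+d\xi^2)$.
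\item $\II>-\kappa$ on $B$.
\item Every point of $W$ is within $2\eta$ of $B$. Every plane tangent to a shortest path from such a point to $B$ has curvature greater than $\Lambda$.
\item There is an $\ell$-Lipschitz diffeomorphism from the closed unit disc $D^{n-1}$ onto $B\setminus\{s>0\}$ which is $O(n-1)$-equivariant near the boundary.
\item $b_2(W)\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, it is enough to obtain (4) with some Lipschitz constant independent of $\kappa,\Lambda,\eta$. The letter $C$ denotes constants independent of $\kappa,\Lambda,\lambda,\eta$.

\smallskip
{\em Step 1: the core.} Take $N$ copies of $\R^2\times[-1,1]\times\Sph^{n-4}$, and let $y$ be the coordinate on $\R^2$. To each copy attach a handle $D^2\times D^{n-3}$ along $\{0\}\times\{1\}\times\Sph^{n-4}$, with the product framing. Join the copies by boundary connected sums. Then attach a solid cylinder $[0,\infty)\times D^{n-2}$, with axial coordinate $s$, along a boundary disc. Do all this within $|y|<1/2$, and round the corners. (For $N=0$, take just the solid cylinder with a rounded end.)

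We get an $(n-1)$-manifold $Z$ with $N$ ends $\{|y|\ge1\}$ and one end $\{s\ge1\}$. These are the subsets $\{r\le1\}$ of the Riemannian products
\begin{equation}\label{ends}
\{|y|\ge1\}\times\R\times\Sph^{n-4}\quad\text{and}\quad[1,\infty)\times\R^{n-2},
\end{equation}
where $r$ is the norm on the factor $\R$, resp.\ $\R^{n-2}$.

Choose a metric $g_\partial$ on $\partial Z$ and a field $S\ge0$ of self-adjoint endomorphisms of $T\partial Z$ which, on the ends, are the induced metric and the shape operator. Give $\partial Z\times[1,\infty)$ the metric
\[
dr^2+g_\partial\big((1+(r-1)S)\,\cdot\,,(1+(r-1)S)\,\cdot\,\big).
\]
On this collar $r$ is convex, and the planes containing $\partial_r$ have zero curvature. Extend the metric arbitrarily to $Y:=Z\cup(\partial Z\times[1,\infty))$, keeping the metrics \eqref{ends} on the ends. Let $X_0:=Y\times\R$, with $z$ the coordinate on $\R$. Then:
\begin{equation}\label{flat}
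\begin{minipage}{0.82\textwidth}
Planes containing $\partial_z$ have zero curvature. Over the collar, so do planes containing a non-zero combination of $\partial_r$ and $\partial_z$, and the $(r,z)$-half-planes are flat and totally geodesic.
\end{minipage}
\end{equation}

\smallskip
{\em Step 2: the domain.} Fix a metric on $\Sph^2$ containing a Euclidean disc $\{|y|\le3\}$. Let $\mathcal H\to\Sph^2$ be the plane bundle of Euler number one, with a metric connection which is trivial over that disc, and give $\mathcal H$ the connection metric.

Multiply lengths in $X_0$ by $\eta$, rescaling the coordinates accordingly. Replace each end $\{|y|\ge\eta\}$ by the part of $\mathcal H\times\Sph^{n-4}(\eta)$ lying over $\Sph^2\setminus\{|y|<\eta\}$; the metrics agree for $\eta\le|y|\le3$. Call the result $(X,g)$. We write $\xi$ for the fibre variable in $\mathcal H$, and also in the last end $[\eta,\infty)\times\R^{n-1}$. Thus $|\xi|^2=r^2+z^2$ where both sides are defined.

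Let $J$ be smooth and convex, with $J(a)=a$ for $a\ge0$ and $J(a)=-1/2$ for $a\le-1$. Fix smooth non-increasing functions $\tau_1,\tau_2$ with
\[
\tau_1=16\text{ on }[0,2],\quad\tau_1=0\text{ on }[\tfrac52,\infty),\qquad
\tau_2=4\text{ on }[0,1],\quad\tau_2=0\text{ on }[\tfrac32,\infty).
\]
Regard them as functions of $|y|$ or $s$, equal to $16$ and $4$ on the core. Put
\[
\psi_i:=z^2+\eta^2J(r^2/\eta^2-\tau_i),\qquad i=1,2.
\]
These extend smoothly to $X$, as $z^2-\eta^2/2$ over the compact part of $Z$, and as $|\xi|^2$ on the rest of $\mathcal H$. Define $W:=\{\psi_1\le\eta^2\}$.

On $W$ we have $|\psi_i|\le C\eta^2$ and $|d\psi_i|\le C\eta$. By the convexity of $J$ and $r^2$,
\begin{equation}\label{hess}
\Hess\psi_i\ge2\,dz^2+2J'\,dr^2-C\eta^2g,
\end{equation}
where $J'$ is evaluated at $r^2/\eta^2-\tau_i$. Where $\psi_i=|\xi|^2$, its Hessian is exactly twice the vertical part of the metric. On $B$, convexity in the variables $(r,z)$ gives $|d\psi_1|\ge\eta/C$. Hence $\II\ge-C\eta$. Moving in the $z$-direction, or radially in a round fibre, we see that each point of $W$ is within $\sqrt{3/2}\,\eta$ of $B$.

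\smallskip
{\em Step 3: curvature.} The metric we want is $\tilde g:=e^{-2\lambda\psi_2}g$. Fix $\lambda$ and let $\eta\to0$. For $\tilde g$ we have $\II\ge-C(1+\lambda)\eta$, which proves (2). The part $s\ge3$ is the tube in (1), with $s_0=1$, once $s$ is replaced by $s-4$.

Consider a $\tilde g$-shortest path from $B$ to a point of $W$. It has length at most $1.3\eta$. Let $e$ be its $g$-unit tangent vector at any point, and let $\Pi$ be a plane containing $e$. We claim that
\begin{equation}\label{claim}
K_g(\Pi)\ge-C,\qquad\Hess\psi_2(e,e)\ge1.
\end{equation}

Suppose first that the path starts in the core, or where $|y|\le1/2$ or $s\le1/2$. There $\psi_1,\psi_2$ depend only on $(r,z)$, and they depend only on $z$ outside $\{r>\sqrt3\eta\}$. So the path is a $z$-line or lies in an $(r,z)$-half-plane, these being totally geodesic for $\tilde g$ too. By \eqref{flat}, $K_g(\Pi)=0$. Any other path lies where $g$ is flat, or is the product of the fixed metric of $\mathcal H$ with a round sphere; so $K_g(\Pi)\ge-C$. Such a path is constant in the sphere factor, and starts within angle $o(1)$ of a fibre.

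In both cases the direction of the path changes by $o(1)$. If $\tau_2=0$ near the path, then $\psi_2=|\xi|^2$ and the second inequality is clear. Otherwise $\tau_1=16$ along the path. If it starts in $\{r>\sqrt{15}\,\eta\}$, it stays in $\{r\ge2\eta\}$, where $J'=1$ for $i=2$. If not, it starts in the direction $\pm\partial_z$. Either way, \eqref{hess} proves \eqref{claim}.

The formula for a conformal change now yields
\[
e^{-2\lambda\psi_2}K_{\tilde g}(\Pi)\ge K_g(\Pi)+\lambda\,\mathrm{tr}_\Pi\Hess\psi_2-\lambda^2|d\psi_2|^2\ge\lambda-C-o(1).
\]
So (3) holds if we choose $\lambda>\Lambda+C+1$.

\smallskip
{\em Step 4: topology.} Over the core, $W$ is $Z\times[-1,1]$ with rounded corners, so each handle of $Z$ gives a handle of $W$ of the same index. Before handles are attached, each of the $N$ pieces is the product of the disc bundle of $\mathcal H$ with $\Sph^{n-4}$, and has boundary $\Sph^3\times\Sph^{n-4}$. The first handle changes this boundary into
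\[
(D^3\times\Sph^{n-4})\cup(\Sph^2\times D^{n-3})=\Sph^{n-1}.
\]
The piece then has the homotopy type of $\Sph^2\times\Sph^{n-4}$ with a cell attached along $\{\mathrm{pt}\}\times\Sph^{n-4}$, which retracts onto $\Sph^2$. Since $W$ has the homotopy type of the wedge of the pieces, (5) follows.

Capping off $B\setminus\{s>4\}$ by a hemisphere gives a connected sum of standard spheres. By the disc theorem, $B\setminus\{s>4\}$ is the image of $D^{n-1}$ under a diffeomorphism which is equivariant near the boundary. Fix one for $\eta=1/2$, and transport it to smaller $\eta$ by the following map. On the core use the homothety of ratio $2\eta$. On the ends multiply $\xi$ and the sphere factor by $2\eta$, and change $|y|$ or $s$ by a diffeomorphism $[\frac12,1]\to[\eta,1]$ with derivative at most $C$, which is multiplication by $2\eta$ near $\frac12$ and the identity near $1$. This map identifies the two boundaries, because $\tau_1$ is constant on $[0,2]$, and it is $C$-Lipschitz. This proves (4).
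\end{proof}

\section{Proofs of Optimality Theorems}

We now assemble the examples and prove (A--3) and Theorem \ref{Ric}. To treat both at once, we allow a conical singularity at $p$.

\begin{proposition}\label{example}
Let $n,N$ be as in Lemma \ref{block}, and let $\ve>0$. Let $k_0=d\theta^2+a(\theta)^2g_{\Sph^{n-2}}$ be a smooth rotationally symmetric metric on $\Sph^{n-1}$ whose meridians are longer than $\delta+4\ve$. Then there is a non-compact $n$-manifold $M$ with $b_2(M)\ge N$ and a complete metric, smooth outside a point $p$, with radial sectional curvature at least $K$. In polar coordinates about $p$, the metric is $dt^2+m(t)^2k_0$, with $t=d(p,\cdot)$, both for small $t$ and on the whole sector $\theta\ge\delta+4\ve$.
\end{proposition}

\begin{proof}
{\em Step 1: data on the thin domain.} Take $R$ from Lemma \ref{profile}, and identify the cap $\{\theta\le\ve\}$ equivariantly with $D^{n-1}$. Apply Lemma \ref{block} with $\kappa=m'(r_0)/m(r_0)$ and $\Lambda>\max_{[r_0,r_0+1]}K$. Choose $\ell$ so small that the diffeomorphism $\beta$ of the cap given by (4) satisfies $\beta^*g_B<m(r_0)^2k_0$, where $g_B$ is the induced metric of $B$.

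We modify the tube for $s>0$, keeping the names $W$ and $B$. Replace $\lambda$ by a smooth function $\lambda(s)>0$ with $2\lambda(s)>\max_{[R(s),R(s)+1]}K$. Replace the radius $\eta$ by $\zeta(s)=\eta\chi(s)$, where $\chi>0$ and $\chi=1$ for $s\le0$. By a partition of unity, we can choose $\chi$, and then $\eta$, so that $\zeta+|\zeta'|+|\zeta''|$ lies below any prescribed positive continuous function on $[-s_0,\infty)$. We refer to this as taking the tube {\em thin}.

Let $u:=R(s)$ on the tube and $u:=r_0$ on the rest of $W$. On the axis all sectional curvatures are at least $2\lambda(s)$. So, for a thin tube, $|\nabla u|<1$ on $W$, $\zeta<1$, and
\begin{equation}\label{tube}
\text{all sectional curvatures at }(s,\xi)\in W\text{ exceed }\max_{[R(s),R(s)+1]}K.
\end{equation}

Let $\nu$ be the outward unit normal of $B$, and put $V:=\nabla^Bu-\sqrt{1-|\nabla^Bu|^2}\,\nu$. The map $(t,b)\mapsto\exp_b((t-u(b))V)$ gives coordinates near $B$. By the Gauss lemma, the metric takes the form $dt^2+\hat g_t$ in these coordinates. Along $B=\{t=u\}$,
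\begin{equation}\label{germ}
\hat g=g_B-du^2,\qquad\tfrac12\partial_t\hat g=\Hess^Bu-\sqrt{1-|\nabla^Bu|^2}\;\II.
\end{equation}
Put $\hat k:=\hat g/m(t)^2$ and $x_1:=-w(u)$. The path $\hat k$ is strictly admissible near $x=x_1$, by \eqref{tube} and Lemma \ref{block}\,(3).

We claim that $\partial_x\hat k<0$ on $B$, that is, $\frac12\partial_t\hat g<(m'/m)\hat g$. Where $u=r_0$, this is Lemma \ref{block}\,(2). On the tube, rotational symmetry gives
\[
\hat k=Y_1^2ds^2+Y_2^2g_{\Sph^{n-2}}.
\]
Let $(\zeta,\zeta',\zeta'')\to0$. Locally uniformly in $s$, the two forms in \eqref{germ}, evaluated in the $s$-direction, tend to $1-R'^2$ and $R''$. The orbit radius $mY_2=|\xi|e^{-\lambda|\xi|^2}$ tends to $0$, and its derivative along $V$ tends to $-\sqrt{1-R'^2}$. Hence $\dot Y_2\to-m(R)\sqrt{1-R'^2}$. By Lemma \ref{profile}, there is $c>0$ such that, for a thin tube, the following hold on $B$:
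\begin{equation}\label{thin}
\dot Y_1<0,\qquad\int_0^\infty Y_1\,ds<\delta+\ve,\qquad\frac{\dot Y_2}{a(\theta)}<-2c,\qquad\frac{Y_2}{a(\theta)}<c|x_1|,
\end{equation}
the last two for all $\theta\in[\ve,\delta+3\ve]$. In particular the claim holds.

Extend $\beta$ equivariantly over the rest of the tube by a smooth increasing function $\theta(s)$, with $\theta(0)=\ve$. By \eqref{thin}, we can arrange that $\theta'>Y_1$ for $s\ge0$, that $\theta_\infty:=\lim_{s\to\infty}\theta(s)<\delta+3\ve$, and that
\begin{equation}\label{theta}
\theta'<Y_1+|x_1\dot Y_1|\quad\text{for large }s.
\end{equation}
Thus $\beta$ identifies $D:=\{\theta<\theta_\infty\}$ with $B$. Under this identification, $\hat k<k_0$ and $\partial_x\hat k<0$ at $x=x_1(v)$ for every $v\in D$. As $v\to\partial D$, we have $u(v)\to\infty$ and $x_1(v)\to0$.

\smallskip
{\em Step 2: the star-shaped region.} We construct a smooth family $k(v,x)$ of admissible paths, defined for $x\le x_1(v)$ if $v\in D$ and for $x<0$ otherwise. It will equal $\hat k$ near $x=x_1(v)$, and $k_0$ near $x=-\infty$. By the convexity of \eqref{convex}, families defined locally in $v$ can be patched by applying a partition of unity in $v$ to their inverses.

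For $v\in D$, Lemma \ref{extend} provides a path $k_v$. Take a compact interval just to the left of $x_1(v)$, from which on $k_v=\hat k(v,\cdot)$, and let $\phi$ pass from $0$ to $1$ inside it. In a local $k_0$-orthonormal frame, put
\begin{equation}\label{spread}
k(v',x):=k_v(x)+\phi(x)\big(\hat k(v',x)-\hat k(v,x)\big).
\end{equation}
By the strict admissibility of $\hat k$, this is a family of the required kind for $v'$ near $v$. On $\{\theta>\theta_\infty\}$ we use the constant family $k_0$.

It remains to treat a neighbourhood of $\partial D$. Fix a smooth concave $Y_0>0$ on $(-\infty,0)$, equal to $1$ near $-\infty$ and to $c|x|$ near $0$. Put
\[
k_*:=d\theta^2+Y_0(x)^2a(\theta)^2g_{\Sph^{n-2}}.
\]
Let $v\in D$ be close to $\partial D$. Relative to $k_0$, the path $\hat k$ is diagonal, and the square roots of its entries are the concave functions $Y_1/\theta'$ and $Y_2/a$. At $x_1$ they lie below the linear functions $1$ and $Y_0$, respectively. By \eqref{thin} and \eqref{theta}, their tangent lines at $x_1$ lie above $1$ and $Y_0$ at $2x_1$. Continue each of them to the left as a smooth concave function, linear outside a very small neighbourhood of $x_1$. Take its minimum with $1$, resp.\ $Y_0$, and round the corner. This gives an admissible path which equals $k_*$ for $x\le2x_1(v)$ and $\hat k$ near $x_1(v)$.

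Spread these paths by \eqref{spread}, using frames in which $k_*$ is diagonal, and patch them. We obtain a family on an annulus $\{\theta_1<\theta<\theta_\infty\}$ which equals $k_*$ for $x\le3x_1(v)$. Since $x_1(v)\to0$ at $\partial D$, it extends smoothly by $k_*$ to $\{\theta_1<\theta<\theta_\infty+\ve\}$.

Now cover $\Sph^{n-1}$ by this larger annulus, the set $\{\theta>\theta_\infty\}$, and finitely many neighbourhoods in $D$. Patching gives the family $k$. It equals $k_0$ for $\theta\ge\theta_\infty+\ve$, and for all $v$ when $x$ is sufficiently negative.

\smallskip
{\em Step 3: gluing.} Put $u:=\infty$ outside $D$, and give $U:=\{tv\in\R^n\mid t\le u(v)\}$ the metric $dt^2+m^2k$. Glue $U$ to $W$ by $\beta$. Call the result $M$, and let $p$ be the origin of $U$. The metric is smooth across $B$, because $k=\hat k$ near $B$. Since $U$ and $B$ are contractible, $b_2(M)=b_2(W)\ge N$.

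The function equal to $t$ on $U$ and to $u$ on $W$ is proper and $1$-Lipschitz. Hence $M$ is complete and $d(p,\cdot)=t$ on $U$. A minimal geodesic from $p$ is a $t$-line as long as it lies in $U$, and there the curvature bound holds by admissibility. Once it enters $W$ it cannot return to $B$, since $|\nabla u|<1$.

Let $y\in W$ be a point of such a geodesic, and let $b\in B$ be its point of entry. If $y=(s,\xi)$ lies in the tube, then $R(s)\le d(p,y)\le R(s)+\zeta(s)$, and \eqref{tube} applies. Otherwise
\[
r_0+d(b,y)\le u(b)+d(b,y)=d(p,y)\le r_0+d(y,B)\le r_0+2\eta.
\]
So the arc from $y$ to $b$ is a shortest path to $B$, and Lemma \ref{block}\,(3) applies. In both cases the radial curvature at $y$ exceeds $K(d(p,y))$.
\end{proof}

\begin{proof}[Proof of {\rm(A--3)} and of the Corollary]
Apply Proposition \ref{example} with the round metric $k_0$ and small $\ve$. Then $M$ is smooth at $p$, and the sector $\theta\ge\delta+4\ve$ alone gives $\alpha_K(M)\ge1-F(\delta+4\ve)$. This proves (A--3). For $K=0$ we have $\delta=\pi/2$ and $F(\delta)=1/2$, which gives the Corollary.
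\end{proof}

For Theorem \ref{Ric} we vary the cross-section of a cone slowly while preserving its volume form. This device is taken from Perelman \cite{P} and Colding--Naber \cite{CN}.

\begin{proof}[Proof of Theorem \ref{Ric}]
Let $\vartheta\in[0,\pi]$ be the polar angle of the round sphere, and let $\ve'>0$ be small. Choose a smooth $\chi(\vartheta)\in[0,1]$ which vanishes near $0$ and $\pi$ and equals $1$ on $[\ve',\pi-\ve']$. The metrics
\[
k^\varphi:=e^{2\varphi\chi}d\vartheta^2+e^{-2\varphi\chi/(n-2)}\sin^2\vartheta\,g_{\Sph^{n-2}},\qquad0\le\varphi\le I,
\]
all have the round volume form.

Fix a smooth non-decreasing $\varphi_0$, equal to $0$ on $(-\infty,\frac13]$ and to $I$ on $[\frac23,\infty)$. Fix a smooth $\omega\ge|\varphi_0''|+\varphi_0'^2$ supported in $[0,1]$. For large $T$, put $\varphi(t):=\varphi_0(T^{-1}\log t)$, and solve
\[
t^2f_1''=-T^{-2}\omega(T^{-1}\log t)f_1,\qquad f_1(t)=t\ \text{ for }t\le1.
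\]
Write $\mathcal D:=t\,d/dt$. The function $y:=tf_1'/f_1$ satisfies $\mathcal Dy=y-y^2-T^{-2}\omega$, so $1-O(T^{-2})\le y\le1$. Therefore $f_1=A(t+t_1)$ for $t\ge e^T$, with $A=1-O(T^{-1})$ and $t_1\ge0$.

The radial curvature operator of $dt^2+f_1^2k^{\varphi(t)}$ has the eigenvalues
\[
-\frac{(f_1e^{a\varphi})''}{f_1e^{a\varphi}}=t^{-2}\Big(T^{-2}\omega-a(2y-1)\mathcal D\varphi-a\mathcal D^2\varphi-a^2(\mathcal D\varphi)^2\Big),
\]
where $a=\chi$ occurs once and $a=-\chi/(n-2)$ occurs $n-2$ times. These values of $a$ have sum zero and satisfy $|a|\le1$. By the choice of $\omega$, the sum of the eigenvalues is non-negative, and each of them is at least $K(t):=-\varphi'(t)/t$. Clearly $K\le0$ and $\int_0^\infty tK\,dt=-I$.

Apply Proposition \ref{example} to the flat model, with $k_0=A^2k^I$ and with $\ve'$. Rescale the resulting space so that it is an exact cone beyond the radius $e^T+t_1$. Replace its ball of that radius by the ball $\{t\le e^T\}$ constructed above. We obtain a smooth open manifold $M$ with $b_2(M)\ge N$. Outside the ball the minimal geodesics from the base point are unchanged, so the radial sectional curvature is non-negative there. Thus both curvature bounds hold.

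Finally, $\alpha_0(M)\ge A^{n-1}(1-F(\vartheta_*))$, where $\vartheta_*$ is defined by $A\int_0^{\vartheta_*}e^{I\chi}d\vartheta=\pi/2+4\ve'$. As $\ve'\to0$ and $T\to\infty$, we have $A\to1$ and $\vartheta_*\to\frac\pi2e^{-I}$.
\end{proof}

\begin{remark}\label{low}
For $n=3$, Proposition \ref{example} applies with $N=0$. The point $(s,\xi)=(-s_0/2,0)$ of the tube is reached by minimal geodesics from $p$ in all directions normal to the axis, so it is critical. Hence $1-F(\delta(K))$ is the optimal constant for the absence of critical points for all $n\ge3$.

For $n=2$, let $K\le0$ and $L:=m'(\infty)<\infty$. The negative part of the Gauss curvature of $M$ has integral at most $2\pi\int_0^\infty|K|m=2\pi(L-1)$. By Huber's theorem $M$ is finitely connected, and its total curvature $c(M)$ satisfies $2\pi\chi(M)-c(M)=\lim_{t\to\infty}2t^{-2}\vol B_t(p)=2\pi L\alpha_K(M)$ (see \cite[Theorem 5.2.1]{SST}). So $\alpha_K(M)>1-1/L$ already gives $\chi(M)>0$, and $M$ is a plane. Since $1-F(\delta(K))=1-1/(2L)$, the constant of (A--2) is not optimal for the diffeomorphism type of surfaces.
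\end{remark}

\begin{thebibliography}{SST}
\bibitem[BCI]{BCI} I. Belegradek, E. Choi and N. Innami, \emph{Rays and souls in von Mangoldt planes}, arXiv:1108.1515.
\bibitem[CC]{CC} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997), 406--480.
\bibitem[CN]{CN} T. H. Colding and A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. 23 (2013), 134--148.
\bibitem[CX]{CX} M. do Carmo and C. Xia, \emph{Ricci curvature and the topology of open manifolds}, Math. Ann. 316 (2000), 391--400.
\bibitem[G]{G} M. Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv. 56 (1981), 179--195.
\bibitem[GS]{GS} K. Grove and K. Shiohama, \emph{A generalized sphere theorem}, Ann. of Math. 106 (1977), 201--211.
\bibitem[HK]{HK} H. Harumoto and K. Kondo, \emph{Curvature at infinity governs the topology of complete non-compact surfaces admitting Schr\"odinger operators of finite index}, arXiv:2608.10518.
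\bibitem[IMS]{IMS} Y. Itokawa, Y. Machigashira and K. Shiohama, \emph{Generalized Toponogov's theorem for manifolds with radial curvature bounded below}, Contemp. Math. 332 (2003), 121--130.
\bibitem[KT]{KT} K. Kondo and M. Tanaka, \emph{Sufficient conditions for open manifolds to be diffeomorphic to Euclidean spaces}, arXiv:1004.3826.
\bibitem[Ma]{Ma} Y. Machigashira, \emph{Complete open manifolds of non-negative radial curvature}, Pacific J. Math. 165 (1994), 153--160.
\bibitem[MT]{MT} V. B. Marenich and V. A. Toponogov, \emph{Open manifolds of nonnegative Ricci curvature with rapidly increasing volume}, Sibirsk. Mat. Zh. 26 (1985), 191--194.
\bibitem[O]{O} Y. Otsu, \emph{Topology of complete open manifolds with non-negative Ricci curvature}, in: Geometry of Manifolds, Academic Press, 1989, 295--302.
\bibitem[P]{P} G. Perelman, \emph{A complete Riemannian manifold of positive Ricci curvature with Euclidean volume growth and nonunique asymptotic cone}, in: Comparison Geometry, MSRI Publ. 30 (1997), 165--166.
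\bibitem[SST]{SST} K. Shiohama, T. Shioya and M. Tanaka, \emph{The Geometry of Total Curvature on Complete Open Surfaces}, Cambridge Univ. Press, 2003.
\bibitem[ST]{ST} K. Shiohama and M. Tanaka, \emph{Compactification and maximal diameter theorem for noncompact manifolds with radial curvature bounded below}, Math. Z. 241 (2002), 341--351.
\bibitem[W]{W} A. Weinstein, \emph{The cut locus and conjugate locus of a Riemannian manifold}, Ann. of Math. 87 (1968), 29--41.
\end{thebibliography}

\end{document}
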